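\documentclass[onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Xh}{\hat{\mathcal{X}}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\E}{E}

\begin{document}

\title{A short proof of universality for lossy compression via the Viterbi algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jalali, Montanari and Weissman proposed a lossy compressor that uses the Viterbi algorithm to minimize distortion plus a linear function of the empirical distribution of the reconstruction. Their main theorem says that, with coefficients obtained from a certain concave program, it attains the rate-distortion limit almost surely for every stationary ergodic source. We give a short proof. One expectation and one use of Jensen's inequality show that the compressor is within an explicit $o(1)$ of exhaustive search on every input. The statement needs one correction. The original formula gives no finite coefficient at a zero probability, and we show that the theorem is false if these coefficients are read as infinite. We therefore truncate the coefficients at a slowly growing level. With this correction the theorem holds for all the sources and parameters originally allowed, and one growth condition can be dropped.
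\end{abstract}

\section{Introduction}

Let $\mathbf{X}=\{X_i\}_{i\ge1}$ be a stationary ergodic source with finite alphabet $\Xc$, to be reproduced in a finite alphabet $\Xh$. Fix a distortion measure $d:\Xc\times\Xh\to[0,\infty)$, and write
\[
d_n(x^n,y^n)\triangleq\frac1n\sum_{i=1}^n d(x_i,y_i).
\]
In fixed-slope compression a code is judged by its rate plus $\alpha$ times its distortion, for a given $\alpha>0$. The best asymptotic value of this sum is
\[
F(\mathbf{X})\triangleq\min_{D\ge0}\,[R(D,\mathbf{X})+\alpha D],
\]
where $R(\cdot,\mathbf{X})$ is the rate-distortion function of the source. A sequence of codes is fixed-slope universal if it attains $F(\mathbf{X})$ for every stationary ergodic $\mathbf{X}$.

Exhaustive search for the reconstruction of least empirical entropy plus $\alpha$ times distortion is known to be universal. Jalali, Montanari and Weissman \cite{JMW} replace the entropy by a linear function, so that the search can be done by the Viterbi algorithm. Their main result \cite[Theorem 2]{JMW} is that universality survives when the coefficients are the partial derivatives of the entropy at the solution of a continuous relaxation. This paper gives a short proof of that result.

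Our statement differs from the printed one in that the coefficients are truncated at a level $L$ tending to infinity. The derivatives are logarithms of reciprocal conditional probabilities, and \cite{JMW} does not say what to do when a probability vanishes. The literal value $+\infty$ makes the theorem false, as does any finite value that is too large (Theorem \ref{thm:counter}). The truncation places no restriction on the source, the distortion measure or the other parameters.

\subsection{Related prior work}

Fixed-slope universal coding is due to Yang, Zhang and Berger \cite{YZB}. Jalali and Weissman \cite{JW} proved the universality of exhaustive search with the conditional empirical entropy as the rate term. The linearized coder first appeared in \cite{JMW09}, for Markov sources, and was extended to stationary ergodic sources in \cite{JMW}.\footnote{Our numbering and comments refer to the arXiv version of \cite{JMW}. We have not compared it with the journal version.} Both \cite{JMW} and the present paper take the universality of exhaustive search as known. The task is to transfer it to the linearized coder.

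The only earlier argument we know for this transfer is the eight-step one in \cite[Appendix A]{JMW}. It samples a reconstruction block by block from the relaxed solution. It then shows that two empirical distributions of the sample, one of growing dimension, converge in $\ell_1$. This uses a decomposition into independent subsequences, Hoeffding's inequality, union bounds and the Borel--Cantelli lemma. Finally it introduces a second linearized coder, with coefficients computed from the sample, and compares the two coders by continuity.

We keep the blockwise sampling of \cite{JMW}, but we evaluate the \emph{linear} cost of the sample instead of its entropy. A linear cost can be averaged term by term, and its minimum is at most its mean. This removes the concentration estimates, the second coder and the continuity arguments, together with the condition $\ell=o(n^{1/4})$ on the block length. Our other tools are standard. Starting the blocks at a random position is the usual way of making a block code stationary \cite{Shields}. Bounding entropy by a mean code length is the principle behind entropy-constrained quantization \cite{CLG}, and appears in \cite{JMW} as a tangent inequality. Our counterexample is modeled on Keane's generalized Morse sequences \cite{Keane}.

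\subsection{Organization of this paper}

Section \ref{sec:entropy} fixes notation and bounds the conditional entropy by linear functions. Section \ref{sec:search} states the known result on exhaustive search. Section \ref{sec:linear} contains the averaging argument, and Section \ref{sec:coeff} states and proves the main theorem. Section \ref{sec:trunc} and Appendix A, which that proof does not use, show why the statement had to be corrected. Section \ref{sec:concl} concludes.

\section{Conditional empirical entropy and its properties}\label{sec:entropy}

Logarithms are to base $2$, and positions in a word of length $n$ are read modulo $n$. Fix integers $1\le k<\ell\le n$. The count matrix $\mb(y^n)$ of $y^n\in\Xh^n$ has entries
\[
m_{\beta,\bb}(y^n)\triangleq\frac1n\bigl|\{1\le i\le n:\ y_{i-k}^{i-1}=\bb,\ y_i=\beta\}\bigr|,
\qquad \beta\in\Xh,\ \bb\in\Xh^k .
\]
For any distribution $\mb$ on the pairs $(\beta,\bb)$, let $m_\bb\triangleq\sum_\beta m_{\beta,\bb}$ be the mass of column $\bb$, and let
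\[
H(\mb)\triangleq\sum_{\beta,\bb:\ m_{\beta,\bb}>0} m_{\beta,\bb}\log\frac{m_\bb}{m_{\beta,\bb}} .
\]
The conditional empirical entropy of $y^n$ is $H_k(y^n)\triangleq H(\mb(y^n))$.

\subsection{Linear upper bounds}

For a matrix $\Lambda=\{\lambda_{\beta,\bb}\}$, write $\langle\Lambda,\mb\rangle\triangleq\sum_{\beta,\bb}\lambda_{\beta,\bb}m_{\beta,\bb}$. The following is a form of Gibbs' inequality.

\begin{lemma}\label{lem:gibbs}
If $\Lambda$ is real and $\sum_\beta2^{-\lambda_{\beta,\bb}}\le K$ for every $\bb$, then $H(\mb)\le\langle\Lambda,\mb\rangle+\log K$ for every distribution $\mb$.
\end{lemma}

\begin{IEEEproof}
By Jensen's inequality, with sums over the positive entries of $\mb$,
\[
H(\mb)-\langle\Lambda,\mb\rangle
=\sum m_{\beta,\bb}\log\frac{m_\bb2^{-\lambda_{\beta,\bb}}}{m_{\beta,\bb}}
\le\log\sum m_\bb2^{-\lambda_{\beta,\bb}}\le\log K .
\]
\end{IEEEproof}

\subsection{Stationary block distributions}

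Fix $x^n\in\Xc^n$, and let $U$ be uniform on $\{1,\ldots,n\}$. Following \cite{JMW}, let $\Mc^{(\ell)}$ be the set of laws $p$ of a pair $(A^\ell,B^\ell)\in\Xc^\ell\times\Xh^\ell$ with two properties:
\begin{enumerate}
\item Stationarity: $(A_1^{\ell-1},B_1^{\ell-1})$ and $(A_2^{\ell},B_2^{\ell})$ have the same law.
\item Consistency: $A^\ell$ has the law of $x_{U+1}^{U+\ell}$.
\end{enumerate}
By stationarity, the law of $(B_t,B_{t-k}^{t-1})$ is the same for all $k<t\le\ell$. We denote it by $\mb(p)$. Likewise, $D(p)\triangleq\E d(A_t,B_t)$ is the same for all $1\le t\le\ell$.

\section{Exhaustive search algorithm}\label{sec:search}

Given $x^n$, exhaustive search minimizes the energy
\[
\Ec(y^n)\triangleq H_k(y^n)+\alpha d_n(x^n,y^n)
\]
over $y^n\in\Xh^n$. Let $C_n=C_n(x^n)$ be the minimum. The next theorem is the only outside result in our main proof, and \cite{JMW} relies on it as well. It is stated in this form in the remark following the proof of Theorem 1 of \cite{JW}, where it is derived from \cite{YZB}.\footnote{The counts in \cite{JW} omit the $k$ windows that wrap around. This moves the count matrix by at most $k/n$ in total variation. By coupling and Fano's inequality, it changes $H_k$ by $O(k\log n/n)$, uniformly in $y^n$.}

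\begin{theorem}[\cite{YZB,JW}]\label{thm:known}
If $k=k_n\to\infty$ and $k=o(\log n)$, then $C_n(X^n)\to F(\mathbf{X})$ almost surely, for every stationary ergodic source $\mathbf{X}$.
\end{theorem}

\section{Linearized cost function}\label{sec:linear}

Given coefficients $\Lambda$, the coder of \cite{JMW} outputs a minimizer of
\begin{equation}\label{eq:J}
J(y^n)\triangleq\langle\Lambda,\mb(y^n)\rangle+\alpha d_n(x^n,y^n)
=\frac1n\sum_{i=1}^n\Bigl[\lambda_{y_i,y_{i-k}^{i-1}}+\alpha d(x_i,y_i)\Bigr].
\end{equation}
For this cost, some actual sequence does nearly as well as any given distribution in $\Mc^{(\ell)}$.

\begin{lemma}\label{lem:avg}
If all entries of $\Lambda$ lie in $[0,L]$, then for every $p\in\Mc^{(\ell)}$,
\begin{equation}\label{eq:avg}
\min_{y^n}J(y^n)\le\langle\Lambda,\mb(p)\rangle+\alpha D(p)+\frac{2kL}{\ell}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Starting at a uniformly random position, cut the cycle of $n$ positions into $\lceil n/\ell\rceil$ consecutive arcs of length $\ell$, the last one possibly shorter. For each arc, let $A^\ell$ be the $\ell$ symbols of $x^n$ that begin where the arc begins. Draw $B^\ell$ from $p(\,\cdot\mid A^\ell)$, and write $B_1,B_2,\ldots$ along the arc until it is full. This produces a random sequence $Y^n$.

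Each arc begins at a uniformly distributed position. So, by consistency, its pair $(A^\ell,B^\ell)$ has law exactly $p$. Consider the term of \eqref{eq:J}, for $Y^n$, at the $t^{\rm th}$ position of a given arc. Its distortion is $d(A_t,B_t)$, which has mean $D(p)$. If $t>k$, its coefficient is $\lambda_{B_t,B_{t-k}^{t-1}}$, which has mean $\langle\Lambda,\mb(p)\rangle\ge0$. In all, at most $k\lceil n/\ell\rceil\le2kn/\ell$ terms have $t\le k$, and their coefficients are at most $L$. Hence $\E J(Y^n)$, and with it $\min J$, is at most the right side of \eqref{eq:avg}.
\end{IEEEproof}

\section{Computing the coefficients}\label{sec:coeff}

The relaxation used in \cite{JMW} is
\begin{equation}\label{eq:relax}
\hat C_n\triangleq\min_{p\in\Mc^{(\ell)}}\,[H(\mb(p))+\alpha D(p)].
\end{equation}
Let $\hat p$ be any minimizer, and let $\hat\mb=\mb(\hat p)$. The coefficients prescribed there are
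\begin{equation}\label{eq:raw}
\log\frac{\hat m_\bb}{\hat m_{\beta,\bb}},
\end{equation}
which are real numbers only where $\hat m_{\beta,\bb}>0$. For a level $L>0$, we take
\begin{equation}\label{eq:coeff}
\lambda_{\beta,\bb}\triangleq\min\Bigl\{\log\frac{\hat m_\bb}{\hat m_{\beta,\bb}},\,L\Bigr\},
\qquad\text{with }\lambda_{\beta,\bb}\triangleq L\text{ if }\hat m_{\beta,\bb}=0 .
\end{equation}
Let $\hat x^n$ be any minimizer of \eqref{eq:J} for these coefficients. We write $\hat X^n$ when the input is $X^n$.

\begin{theorem}\label{thm:main}
For every $x^n$,
\begin{equation}\label{eq:main}
C_n\le\Ec(\hat x^n)\le\hat C_n+\delta\le C_n+\delta,
\qquad\text{where }\ \delta\triangleq\frac{2kL}{\ell}+\log\bigl(1+|\Xh|2^{-L}\bigr).
\end{equation}
Suppose that $k=k_n\to\infty$, $k=o(\log n)$, $\ell=\ell_n\le n$ and $k=o(\ell)$. Take $L=\log(\ell/k)$, or any other $L=L_n\to\infty$ with $L=o(\ell/k)$. Then, for every stationary ergodic source,
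\begin{equation}\label{eq:limit}
H_k(\hat X^n)+\alpha d_n(X^n,\hat X^n)\longrightarrow\min_{D\ge0}\,[R(D,\mathbf{X})+\alpha D]\quad\text{a.s.}
\end{equation}
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:coeff}, the entries of $\Lambda$ lie in $[0,L]$, and $\langle\Lambda,\hat\mb\rangle\le H(\hat\mb)$. Each $2^{-\lambda_{\beta,\bb}}$ equals either $\hat m_{\beta,\bb}/\hat m_\bb$ or $2^{-L}$, so Lemma \ref{lem:gibbs} applies with $K=1+|\Xh|2^{-L}$. Using it, and then Lemma \ref{lem:avg} with $p=\hat p$, we get
\[
C_n\le\Ec(\hat x^n)\le J(\hat x^n)+\log K
\le\langle\Lambda,\hat\mb\rangle+\alpha D(\hat p)+\delta\le\hat C_n+\delta .
\]
For any $y^n$, the law of $(x_{U+1}^{U+\ell},y_{U+1}^{U+\ell})$ belongs to $\Mc^{(\ell)}$, and its cost in \eqref{eq:relax} is $\Ec(y^n)$. Hence $\hat C_n\le C_n$, which completes \eqref{eq:main}. Under the stated conditions $\delta\to0$, and \eqref{eq:limit} follows from Theorem \ref{thm:known}.
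\end{IEEEproof}

\begin{remark}
Theorem 2 of \cite{JMW} assumes $k\to\infty$, $k=o(\log n)$, $k=o(\ell)$ and $\ell=o(n^{1/4})$, so all of its parameters are covered. Since \eqref{eq:main} is deterministic, $L$ may also depend on the input. Thus, whenever the largest finite value of \eqref{eq:raw} is $o(\ell/k)$, one can place $L$ above it. Then \eqref{eq:coeff} alters none of the original real coefficients, and only supplies the missing ones.
\end{remark}

\begin{remark}
The trellis of \cite[Section VI]{JMW} leaves out the $k$ coefficients in \eqref{eq:J} whose contexts wrap around. These contribute between $0$ and $kL/n$ to $J$. The output of that trellis therefore minimizes $J$ to within $kL/n\le kL/\ell$, and \eqref{eq:limit} holds for it too.
\end{remark}

\section{The need for truncation}\label{sec:trunc}

Step 7 of \cite[Appendix A]{JMW} treats \eqref{eq:raw} as a continuous function of the matrix, which fails at zero entries. The failure affects the statement as well as the proof. A solution of \eqref{eq:relax} may mix two processes, each suited to a part of the input, with no transitions between them. A single reconstruction has to switch from one to the other, and very large coefficients prevent this. Below, $0\cdot\infty=0$.

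\begin{theorem}\label{thm:counter}
Let $\Xc=\{0,1,*\}$ and $\Xh=\{0,1\}$, with $d(0,1)=d(1,0)=1$ and $d=0$ otherwise. Let $k\to\infty$, $k=o(\log n)$, $k=o(\ell)$ and $\ell=o(n)$, and let $M_n\in(0,\infty]$ satisfy $M_n/\ell_n\to\infty$. Suppose that the coefficients equal \eqref{eq:raw} where $\hat m_{\beta,\bb}>0$, are at least $M_n$ where $\hat m_{\beta,\bb}=0<\hat m_\bb$, and are at least $\alpha$ where $\hat m_\bb=0$. Then there are a stationary ergodic source with $F(\mathbf{X})=0$ and a choice of minimizers of \eqref{eq:relax} such that any minimizers $\hat X^n$ of \eqref{eq:J} satisfy
\[
\limsup_{n\to\infty}\,[H_k(\hat X^n)+\alpha d_n(X^n,\hat X^n)]\ge\alpha/4\quad\text{a.s.}
\]
\end{theorem}

Appendix A contains the proof.

\begin{remark}
Theorem \ref{thm:counter} applies to every pair of sequences $k_n,\ell_n$ allowed in \cite{JMW}. It covers the reading of \eqref{eq:raw} that gives $+\infty$ to all zero entries. For $\alpha\le1$, it also covers the reading that assigns the uniform conditional law to a context of zero mass.
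\end{remark}

\section{Conclusions}\label{sec:concl}

The universality of the linearized coder follows from that of exhaustive search through two inequalities. The linear cost bounds the energy from above, up to a small error. The minimum of the linear cost is at most its mean over a randomly shifted block construction. The resulting comparison holds for each input sequence separately.

A truncation level $L\to\infty$ succeeds if $L=o(\ell/k)$, and can fail if $L/\ell\to\infty$. We have not determined what happens between these ranges, nor whether it always suffices to assign the value $L$ to the zero entries while keeping arbitrarily large finite coefficients.

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}

\section*{APPENDIX A: Proof of Theorem \ref{thm:counter}}

\begin{IEEEproof}
For a word $u$, let $\bar u$ be obtained by exchanging $0$ and $1$ and keeping the stars. The proof has four steps.

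\begin{enumerate}
\item \emph{The words.} We build words $u_j$ whose lengths $n_j$ are powers of two, starting from the one-letter word $u_0=0$. Let $j\ge1$ and $h=n_{j-1}$. For a given $n$, let $s$ be the least power of two with $s\ge\ell_n$, and let $P=2^{j+1}s$. Since $P<2^{j+2}\ell_n$, we can choose a power of two $n=n_j$ so large that
\[
h\le k_n<\ell_n,\qquad 2P\le n,\qquad \alpha P\le M_n .
\]
Then $h$ divides $s$ and $P$, and $2P$ divides $n$. Let $v$ consist of $(P-s)/h$ copies of $u_{j-1}$ followed by $s$ stars, and let $u_j$ consist of $n/(2P)$ copies of $v\bar v$. Rotating $u_j$ by $P$ positions gives $\bar u_j$. The fraction of symbols of $u_j$ that are not stars is
\[
\rho_j=\prod_{i=1}^j(1-2^{-i-1})\ge\frac12 .
\]

\item \emph{The source.} Let $\mu_t$ be the stationary law of $u_tu_t\cdots$ started at a uniformly random phase. Let $G_j$ be the event that $X^{n_j}$ is a rotation of $u_j$. For $t>j$, a fraction $\prod_{i=j+1}^t(1-2^{-i-1})\ge1-2^{-j-1}$ of $u_t$ is covered by disjoint runs, each made of at least $2^{j+1}$ copies of $u_j$, or of as many copies of $\bar u_j$. A window of length $n_j$ that starts in a run, outside its last copy, is a rotation of $u_j$. Hence $\mu_t(G_j^c)\le2^{-j}$.

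Let $\mu$ be a subsequential weak limit of the $\mu_t$. It is stationary, and $\mu(G_j^c)\le2^{-j}$ because $G_j$ depends on finitely many coordinates. By the Borel--Cantelli lemma, $\mu$-almost surely $G_j$ occurs for all large $j$. By ergodic decomposition \cite{Shields}, some stationary ergodic law has the same property. Let $\mathbf{X}$ have this law. All our optimization problems are invariant under rotation, so it remains to study the input $x^n=u_j$, with $h,s,P,v$ as in step 1.

\item \emph{The relaxation.} Replace the stars of $u_{j-1}$ by zeros, and let $z$ consist of $P/h$ copies of the result. Choose one of the pairs $(v,z)$ and $(\bar v,\bar z)$ with equal probability, and let $\hat p$ be the law of a uniformly placed cyclic window of length $\ell$ in the chosen pair. This law is stationary. It is also consistent: $v$ and $\bar v$ both end in $s\ge\ell$ stars, so a window of $x^n$ ending inside a copy of $v$ equals the cyclic window of $v$ ending at the same place, and likewise for $\bar v$.

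By construction $D(\hat p)=0$. Since $z$ and $\bar z$ have period $h\le k$, we have $B_{k+1}=B_{k+1-h}$ under $\hat p$, and so $H(\hat\mb)=0$. Thus $\hat p$ minimizes \eqref{eq:relax}, and $\hat C_n=0$. The bound $C_n\le\hat C_n+\delta$ from \eqref{eq:main}, with $L=\log(\ell/k)$, gives $C_{n_j}(X^{n_j})\to0$ almost surely. By Theorem \ref{thm:known}, $F(\mathbf{X})=0$.

\item \emph{The linearized coder.} A context $\bb$ with $\hat m_\bb>0$ has period $h$. Its only continuation of positive mass is the periodic one, which has coefficient $0$ and leads to another context of positive mass.

Fix $y^n$. Call a position $i$, with context $\bb=y_{i-k}^{i-1}$, \emph{unseen} if $\hat m_\bb=0$, and an \emph{exit} if $\hat m_{y_i,\bb}=0<\hat m_\bb$. Let $N_0$ and $N_1$ be the numbers of unseen positions and of exits. If $i+1$ is not unseen and none of $i+1,\ldots,i+P$ is an exit, then $y_{i+P}=y_i$. Since $\alpha P\le M_n$, it follows that
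\[
|\{i:y_{i+P}\ne y_i\}|\le N_0+PN_1\le\frac n\alpha\langle\Lambda,\mb(y^n)\rangle .
\]
On the other hand, $x_{i+P}=\bar x_i$. So whenever $x_i\ne*$ and $y_{i+P}=y_i$,
\begin{equation}\label{eq:pair}
d(x_i,y_i)+d(x_{i+P},y_{i+P})=1 .
\end{equation}
Summing over $i$ gives $2d_n(x^n,y^n)\ge\rho_j-\langle\Lambda,\mb(y^n)\rangle/\alpha$, that is,
\begin{equation}\label{eq:lower}
J(y^n)+\alpha d_n(x^n,y^n)\ge\alpha\rho_j .
\end{equation}
The word $zz\cdots z$ of length $n$ uses only zero coefficients, and by \eqref{eq:pair} its distortion is $\rho_j/2$. Hence every minimizer $\hat x^n$ has $J(\hat x^n)\le\alpha\rho_j/2$. By \eqref{eq:lower}, $\alpha d_n(x^n,\hat x^n)\ge\alpha\rho_j/2\ge\alpha/4$. Together with step 2, this proves the theorem.
\end{enumerate}
\end{IEEEproof}

\begin{remark}
Choosing a different minimizer of \eqref{eq:relax} does not help in general. Suppose that $M_n=\infty$ and $k_n\le\frac12\log\log n$. In step 1, take instead $n=N!$ with $N$ large, $P=n/2$ and $s=2^{-j-1}P$. Steps 2 and 3 are unchanged, and $P$ is now divisible by every positive integer up to $2^k\le N/2$. Every minimizer has $H(\hat\mb)=0$, so each context of positive mass has a unique successor. By stationarity, the successor map permutes these contexts. Its cycles have length at most $2^k$, so their lengths divide $P$. The estimates of step 4 then hold for every minimizer, with any one of its cycles supplying the word $z$.
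\end{remark}

\end{document}
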